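\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{cclaim}[theorem]{\bf Claim}
\newtheorem{proposition}[theorem]{\bf Proposition}

\newcommand{\enp}{\hfill $\Box$ \par\medskip}
\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\spp}{{\rm supp}}
\newcommand{\dep}{{\rm dep}}
\newcommand{\hgt}{{\rm ht}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\Ab}{\overline{A}}
\newcommand{\Db}{\overline{D}}

\title{An Uncertainty Inequality for \\ Arbitrary Finite Groups and Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a non-zero function $f$ from a finite group $G$ of order $n$
to any field. Write $k=|\spp(f)|$, and write $\mu(f)$ for the
dimension of the span of the translates of $f$, so that
$k\mu(f)\geq n$. Meshulam asked whether this inequality improves, for
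non-abelian $G$, when $k$ is not close to the order of a subgroup. We
prove that it does, in every characteristic.

\medskip
\noindent {\bf Theorem:} If $d_1\leq k<d_2$, where $d_1,d_2$ are
consecutive orders of subgroups of $G$, then for an absolute constant
$c>0$
\[
k\,\mu(f)\geq c\,n\,\frac{\lambda}{\log(2+\theta\lambda)}~,
\qquad \lambda=\log\frac{k}{d_1}~,\quad\theta=\frac{d_2}{d_2-k}~.
\]
This follows from an inverse theorem: if $k\mu(f)\leq Kn$, then all
but $\eps k$ points of the support are covered by $(K/\eps)^{O(K)}$
large cosets, each contained in the support up to a fraction $\eps$.
The groups ${\rm SL}_d(q)$ with $q\geq d$ attain both bounds, apart
from the values of the absolute constants.
\end{abstract}

\section{Introduction}
Throughout, $G$ is a finite group of order $n$, $\F$ is a field, and
$f:G\rightarrow\F$ is not identically zero. Put
\[
S=\spp(f)~,\quad k=|S|~,\quad f_g(x)=f(g^{-1}x)~,\quad
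\mu(f)=\dim{\rm span}\{f_g:g\in G\}~.
\]
When $\F={\mathbb C}$ we have
$\mu(f)=\sum_\rho\dim\rho\cdot{\rm rank}\,\widehat f(\rho)$, summed
over the irreducible representations, and for abelian $G$ this is
$|\spp(\widehat f)|$. The uncertainty inequality
\begin{equation}
\label{basic} k\,\mu(f)\geq n
\end{equation}
holds for all $G$ and $\F$, and equality forces $S$ to be a coset
\cite{DS,M92,GGI}. For complex functions on a group of prime order,
Tao \cite{Tao} proved that $k+\mu(f)\geq n+1$. Meshulam deduced the
following bound.

\begin{theorem}{\rm\cite{M06}}
\label{mesh} Suppose that $G$ is abelian and $\F={\mathbb C}$. For
consecutive divisors $d_1<d_2$ of $n$ with $d_1\leq k\leq d_2$,
\begin{equation}
\label{hull} \mu(f)\geq\frac{n}{d_1d_2}(d_1+d_2-k)~.
\end{equation}
\end{theorem}

The paper \cite{M06} ends with the prediction that (\ref{basic}) can
be improved in every finite group when $k$ is distant from all
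subgroup orders. The same question in positive characteristic is a
question about group codes, and there Tao's inequality is false
\cite{GGI,EKL}. The improvements of (\ref{basic}) that we know of in
this generality are by bounded factors. Feng, Hollmann and Xiang
\cite{FHX} for abelian groups, and Chen, Fan and Luo \cite{CFL} for
all groups, add a term smaller than $k$ to the right-hand side.
Goldstein, Guralnick and Isaacs \cite{GGI} gain a factor close to $2$
for primitive actions, and so for ${\mathbb Z}_p$. More is known for
${\mathbb Z}_p$ when $k$ is bounded \cite{QRS}. For complex functions
on abelian groups, near equality in (\ref{basic}) is treated in
\cite{Mas}.

Here we confirm the prediction for all groups and all fields, with an
explicit unbounded gain.

\begin{theorem}
\label{ineq} There is an absolute constant $c>0$ with the following
property. Let $d_1<d_2$ be consecutive orders of subgroups of $G$ with
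$d_1\leq k<d_2$, and put $\lambda=\log(k/d_1)$ and
$\theta=d_2/(d_2-k)$. Then
\begin{equation}
\label{main} k\,\mu(f)\geq c\,n\,\frac{\lambda}{\log(2+\theta\lambda)}~.
\end{equation}
\end{theorem}

The reason for the gain is that a small value of $k\mu(f)/n$ produces
large cosets almost inside $S$.

\begin{theorem}
\label{inverse} There is an absolute constant $C$ with the following
property. Suppose that $k\mu(f)\leq Kn$ for an integer $K$. Let
$0<\eps\leq\frac12$ and $M=(K/\eps)^{CK}$. Then there are at most $M$
cosets $H_ix_i$ of subgroups $H_i$ of $G$ such that
\[
|H_i|\geq \frac{k}{M}~,\qquad |H_ix_i\sm S|\leq\eps|H_i|~,\qquad
\Big|S\sm\bigcup_iH_ix_i\Big|\leq\eps k~.
\]
\end{theorem}

\noindent{\bf Remark:} For $k\leq\frac23d_2$ and large $k/d_1$, the
gain in (\ref{main}) has order $\log(k/d_1)/\log\log(k/d_1)$. This is
less than the linear gain that (\ref{hull}) gives in the complex
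abelian case, but over $\F_2$ no more than a logarithmic gain is true.
Section \ref{s:rem} gives the examples, including a family for which
both theorems are tight up to the values of $c$ and $C$. The $H_i$
cannot all be taken equal, as one sees by adding the indicator
functions of two subgroups of the same order with small intersection.

\medskip
Theorem \ref{inverse} rests on three propositions. In all of them we
assume that $k\mu(f)\leq Kn$ for an integer $K$, we fix
$0<\eps\leq\frac12$, and we set
\[
L=2^{15}K~,\qquad \eta=\eps/L^2~.
\]

A {\em splitting tree} of depth $m$ over a set $P\subset G$ is a
complete binary tree with $2^m$ leaves, labelled as follows. The leaves
carry elements of $P$ and the inner nodes carry elements of $G$. Below
a node labelled $g$, the leaves of the left subtree lie in $gS$ and
those of the right subtree lie outside $gS$. For $P\neq\emptyset$ let
$\dep(P)$ be the largest depth of such a tree. This is the dimension
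introduced by Littlestone \cite{Lit}.

\begin{proposition}
\label{tree} $\dep(G)\leq32K$.
\end{proposition}

Call a sequence of sets $A_1,\ldots,A_l$ a {\em staircase} if every
$A_j$ has a point outside $\bigcup_{i<j}A_i$.

\begin{proposition}
\label{kernel} Suppose that $k\geq128K$ and
$\emptyset\neq P_0\subset S$. Then there are $P\subset P_0$ with
$|P|\geq\eta^{64K}|P_0|$ and $D\subset G$ such that:
\begin{itemize}
\item[{\rm(a)}] $1\in D$, and $|P\sm gS|\leq\eta|P|$ for all $g\in D$;
\item[{\rm(b)}] every staircase of $L$ left translates of $D$ has a
union of size greater than $4k$.
\end{itemize}
\end{proposition}

\begin{proposition}
\label{group} Suppose that $P\neq\emptyset$ and $D$ satisfy {\rm(a)}
and {\rm(b)}. Then some coset $Hx$ of a subgroup of $G$ satisfies
$|Hx\sm S|\leq\eps|H|$ and $|Hx\cap P|\geq\eta^{3L}|P|$.
\end{proposition}

\noindent{\bf Proof of Theorem \ref{inverse}:} For every non-empty
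$P_0\subset S$ there is a coset $Hx$ with
\[
|Hx\sm S|\leq\eps|H|~,\qquad|Hx\cap P_0|\geq\eta^{4L}|P_0|~.
\]
If $k\geq128K$ this follows from Propositions \ref{kernel} and
\ref{group}, and otherwise a single point of $P_0$ will do. Choose such
cosets one at a time, taking for $P_0$ the part of $S$ not yet covered,
until $|P_0|\leq\eps k$. Each coset covers at least
$\eps\eta^{4L}k\geq\eta^{5L}k$ new points of $S$. So each has at least
this size, and at most $\eta^{-5L}$ are chosen. Since $K/\eps\geq2$ we
have $\eta^{-1}\leq(K/\eps)^{32}$, and $C=2^{23}$ suffices. \enp

\noindent{\bf Proof of Theorem \ref{ineq}:} Apply Theorem
\ref{inverse} with $K=\lceil k\mu(f)/n\rceil$ and $\eps=1/(2\theta)$.
At least one subgroup $H$ occurs. It satisfies
$(1-\eps)|H|\leq k=(1-2\eps)d_2$, so $|H|<d_2$ and hence $|H|\leq d_1$.
As $|H|\geq k/M$, we get $\lambda\leq CK\log(2\theta K)$. If
$K<\lambda$ this gives
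\[
\lambda\leq2CK\log(2+\theta\lambda)~,
\]
and if $K\geq\lambda$ the same bound is trivial. By (\ref{basic}) we
have $K\leq2k\mu(f)/n$, so (\ref{main}) holds with $c=1/(4C)$. \enp

Sections \ref{s:tree}, \ref{s:kernel} and \ref{s:group} prove the three
propositions in turn, and use several known ideas. Bounding a rank by a
triangular submatrix is the shifting method of coding theory
\cite{vLW,FHX}. The conditioning in Section \ref{s:tree} and the second
move in Section \ref{s:kernel} are modelled on work on robust
sunflowers \cite{ALWZ,MNSZ}. The first move is the passage to good sets
of Malliaris and Shelah \cite{MS}. Obtaining subgroups as stabilizers
is familiar from the regularity theory of stable subsets of groups
\cite{TW,CPT,Con}. The theorems there are informative for sets that are
dense or have small tripling, whereas $S$ need have neither property.

\section{Random Translates and Splitting Trees}
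\label{s:tree}
For $x\in G$ let
\[
N_x=\{g\in G:f_g(x)\neq0\}=\{g\in G:x\in gS\}=xS^{-1}~.
\]
Thus $|N_x|=k$ and $N_{tx}=tN_x$. Let $0<p\leq\frac12$, and let
$R\subset G$ contain each element independently with probability $p$.
In this range $(1-p)^{-1}\leq4^p$. Say that $g\in G$ is {\em spanned}
if $f_g\in{\rm span}\{f_h:h\in R\}$.

\begin{cclaim}
\label{sample} {\rm(i)} Each $g\in G$ is spanned with probability at
least $1-K/(pk)$.

\noindent{\rm(ii)} Let $g_1,\ldots,g_l$ be spanned, and let
$x_1,\ldots,x_l\in G$ and $Y\subset G$ satisfy
$N_{x_j}\cap R\subset Y$ for all $j$. If the matrix $(f_{g_i}(x_j))$ is
non-singular, then $l\leq|R\cap Y|$.
\end{cclaim}

\noindent{\bf Proof:} (i) This is a standard sampling argument. Let $B$
be the set of $g\in R$ for which $f_g$ is outside the span of
$\{f_h:h\in R\sm\{g\}\}$. The functions $f_g$ with $g\in B$ are
linearly independent, so $|B|\leq\mu(f)$. By left invariance, the
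probability $\pi$ that $g$ is not spanned does not depend on $g$. Since
the event $g\in R$ is independent of $R\sm\{g\}$, we have
$\Pr[g\in B]\geq p\pi$. Hence $np\pi\leq\mu(f)\leq Kn/k$.

(ii) The functions $f_h$ with $h\in R\sm Y$ vanish at every $x_j$. So
the restrictions of the $f_{g_i}$ to $\{x_1,\ldots,x_l\}$ lie in the
span of the restrictions of the $f_h$ with $h\in R\cap Y$. \enp

\noindent{\bf Proof of Proposition \ref{tree}:} Fix a splitting tree of
depth $m$. Its leaves have distinct labels, which form a set $X$ of
size $2^m$. The inner nodes on any one path also have distinct labels.
On the path to the leftmost leaf $x$ all these labels lie in $N_x$, so
$m\leq k$. We may therefore assume that $k\geq8K$, and take $p=4K/k$.

Choose $x\in X$ uniformly and independently of $R$, and put
$Q=R\sm N_x$. For $U\subset G$ let
\[
X_U=\{y\in X:N_y\cap U=\emptyset\}~.
\]
Then $x\in X_Q$. For every $U$ and every $y\in X_U$,
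\begin{equation}
\label{plant} \Pr[x=y,~Q=U]=2^{-m}p^{|U|}(1-p)^{n-k-|U|}~.
\end{equation}
Call an inner node {\em $U$-branching} if both of its subtrees meet
$X_U$. Let $b(y,U)$ count the $U$-branching nodes on the path to $y$.
If $X_U\neq\emptyset$ then
\[
\sum_{y\in X_U}2^{-b(y,U)}=1~.
\]
To see this, walk down from the root within subtrees that meet $X_U$,
tossing a fair coin whenever there is a choice. The walk ends at $y$
with probability $2^{-b(y,U)}$. Together with (\ref{plant}) this gives
\[
\E\,2^{-b(x,Q)}\leq2^{-m}\sum_{U\subset G}p^{|U|}(1-p)^{n-k-|U|}
=2^{-m}(1-p)^{-k}\leq2^{8K-m}~.
\]
By Jensen's inequality,
\begin{equation}
\label{branch} \E\,[m-b(x,Q)]\leq8K~.
\end{equation}

Let $g_1,\ldots,g_m$ be the labels on the path from the root to $x$.
Let $I$ be the set of $i$ such that $x\notin g_iS$, the element $g_i$
is spanned, and the $i$-th node is $Q$-branching. On average $m/2$
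indices meet the first condition. Given $x$, each of them meets the
second with probability at least $\frac34$, by Claim \ref{sample}(i).
So (\ref{branch}) gives
\[
\E|I|\geq\tfrac38m-8K~.
\]
For $i\in I$ pick $x_i\in X_Q$ in the left subtree of the $i$-th node.
Then $f_{g_i}(x_i)\neq0$. If $j\in I$ and $j<i$, then $x_i$ lies with
$x$ in the right subtree of the $j$-th node, so $f_{g_j}(x_i)=0$. The
matrix $(f_{g_j}(x_i))_{i,j\in I}$ is thus triangular and non-singular.
Moreover $x_i\in X_Q$ means that $N_{x_i}\cap R\subset N_x$. Claim
\ref{sample}(ii) yields $|I|\leq|R\cap N_x|$, whence
$\E|I|\leq pk=4K$. Comparing the two estimates gives $m\leq32K$. \enp

\section{Sunflower Kernels}
\label{s:kernel}
We now shrink $P_0$ until the sets $N_x$ behave like a sunflower. They
will nearly contain a common kernel $D$, and a random set will have a
fair chance of missing one of the petals $N_x\sm D$.

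\medskip
\noindent{\bf Proof of Proposition \ref{kernel}:} Put $s=64K$ and
$p=s/k\leq\frac12$. Start with $P=P_0$ and $\Omega=\emptyset$, and make
the following moves for as long as one of them is possible.
\begin{itemize}
\item[(1)] Suppose that for some $g$ both $P\cap gS$ and $P\sm gS$ have
more than $\eta|P|$ elements. One of these sets has smaller depth than
$P$, since otherwise their trees could be joined at a root labelled
$g$. Replace $P$ by that set.
\item[(2)] Suppose that for some $y\in P$ and some integer $j\geq1$,
more than $8^{-j}|P|$ elements $x\in P$ satisfy
$p\,|(N_x\cap N_y)\sm\Omega|\geq j$. Replace $P$ by the set of these
$x$, and replace $\Omega$ by $\Omega\cup N_y$.
\end{itemize}
No move increases $\dep(P)$, so by Proposition \ref{tree} there are at
most $32K$ moves of type (1). The non-negative quantity
$\max_{x\in P}p\,|N_x\sm\Omega|$ starts at $s$, never increases, and
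drops by at least $j$ in a move of type (2). Hence the values of $j$
used add up to at most $s$. The process therefore stops, and at the end
\[
|\Omega|\leq sk~,\qquad|P|\geq\eta^{32K}8^{-s}|P_0|\geq\eta^{64K}|P_0|~.
\]

Define $D=\{g\in G:|P\sm gS|\leq\eta|P|\}$. As $P\subset S$, property
(a) holds. Since move (1) is impossible,
\begin{equation}
\label{light} |P\cap gS|\leq\eta|P|\qquad\mbox{for all }g\notin D~.
\end{equation}
Since move (2) is impossible, every $y\in P$ satisfies
\begin{equation}
\label{moment} \sum_{x\in P}4^{\,p|(N_x\cap N_y)\sm\Omega|}
\leq|P|\sum_{j\geq0}4^{j+1}8^{-j}=8|P|~.
\end{equation}
By (\ref{light}), the mean of $p\,|(N_x\cap\Omega)\sm D|$ over $x\in P$
is at most $p\eta|\Omega|\leq\eta s^2\leq\frac18$. Consequently
\[
P'=\{x\in P:p\,|(N_x\cap\Omega)\sm D|\leq\tfrac12\}
\]
has at least $\frac34|P|$ elements. Let $R$ be the random set of
Section \ref{s:tree}, with the present value of $p$.

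\begin{cclaim}
\label{survive} Let $P^*\subset P'$ and $|P^*|\geq\frac12|P|$. With
probability at least $\frac1{32}$, some $x\in P^*$ satisfies
$N_x\cap R\subset D$.
\end{cclaim}

\noindent{\bf Proof:} Write $Q_x=N_x\sm D$, and let $Z$ be the sum of
$(1-p)^{-|Q_x|}$ over those $x\in P^*$ with $Q_x\cap R=\emptyset$. Then
$\E Z=|P^*|$. We have
\[
Q_x\cap Q_y\subset\big((N_x\cap N_y)\sm\Omega\big)\cup
\big((N_x\cap\Omega)\sm D\big)~.
\]
So by (\ref{moment}) and the definition of $P'$,
\[
\E Z^2=\sum_{x,y\in P^*}(1-p)^{-|Q_x\cap Q_y|}
\leq2\sum_{x,y\in P^*}4^{\,p|(N_x\cap N_y)\sm\Omega|}\leq16|P||P^*|~.
\]
Hence $\Pr[Z>0]\geq(\E Z)^2/\E Z^2\geq\frac1{32}$. \enp

It remains to check (b). Let $t_1D,\ldots,t_LD$ be a staircase with
union $Y$, and choose $g_j\in t_jD\sm\bigcup_{i<j}t_iD$ for each $j$.
Fix $j$. Then $t_j^{-1}g_j\in D$, while $t_j^{-1}g_i\notin D$ for
$i>j$. By (a) and (\ref{light}), the set
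\[
P_j^*=\{x\in P':t_jx\in g_jS~,~~t_jx\notin g_iS\mbox{ for all }i>j\}
\]
has at least $(\frac34-L\eta)|P|\geq\frac12|P|$ elements. Apply Claim
\ref{survive} to $P_j^*$ and to $t_j^{-1}R$, which has the same
distribution as $R$. With probability at least $\frac1{32}$ we obtain a
point
\[
x_j\in t_jP_j^*\qquad\mbox{with}\qquad N_{x_j}\cap R\subset t_jD\subset Y~.
\]

Let $I$ be the set of $j$ for which such a point exists and $g_j$ is
spanned. By Claim \ref{sample}(i), $g_j$ fails to be spanned with
probability at most $\frac1{64}$, so $\E|I|\geq L/64$. The matrix
$(f_{g_i}(x_j))_{i,j\in I}$ is triangular with non-zero diagonal, so
Claim \ref{sample}(ii) gives $|I|\leq|R\cap Y|$. Taking expectations,
$L/64\leq p|Y|$, that is $|Y|\geq8k$. \enp

\section{Staircases and Subgroups}
\label{s:group}
The {\em height} of a family of sets is the greatest length of a
staircase of its members. For a subset $A$ of a finite group $\Gamma$,
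let $\hgt_\Gamma(A)$ be the height of $\{tA:t\in\Gamma\}$.

\begin{cclaim}
\label{pack} Let $0<\tau\leq1$. Let ${\cal A}$ be a finite family of
height at most $d$ whose members have size at most $u$. If
$|A\sm A'|>\tau u$ for all distinct $A,A'\in{\cal A}$, then
$|{\cal A}|\leq(2/\tau)^d$.
\end{cclaim}

\noindent{\bf Proof:} We use induction on $d$. We may assume
$|{\cal A}|\geq2$, so that the members are non-empty and $d\geq1$. Fix
$A\in{\cal A}$. By averaging, some point of $A$ is missed by more than
$\tau(|{\cal A}|-1)$ members. These members form a family of height at
most $d-1$, because $A$ can be appended to any staircase among them.
Thus $|{\cal A}|\leq1+\tau^{-1}(2/\tau)^{d-1}\leq(2/\tau)^d$. \enp

\begin{cclaim}
\label{close} Let $\emptyset\neq A\subset\Gamma$ and $\delta>0$.
Suppose that no staircase of $L$ left translates of $A$ has a union of
size at most $|A|+L\delta$. Then there is a union $\Ab\supset A$ of
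left translates of $A$ such that $|\Ab|\leq|A|+L\delta$, and
$|t\Ab\sm t'\Ab|>\delta$ whenever $t\Ab\neq t'\Ab$.
\end{cclaim}

\noindent{\bf Proof:} Put $A_1=A$. As long as some $t$ satisfies
$0<|tA_i\sm A_i|\leq\delta$, put $A_{i+1}=A_i\cup tA_i$. Each $A_{i+1}$
is a union of left translates of $A$, one of which is not contained in
$A_i$. So $A_i$ contains a staircase of $i$ translates of $A$, and
$|A_i|\leq|A|+i\delta$. By hypothesis the process ends at some $i<L$,
and we take $\Ab=A_i$. \enp

\begin{cclaim}
\label{reg} Let $1\in A\subset\Gamma$ with $\hgt_\Gamma(A)=l<L$, and
let $0<\gamma<1$. Then $\Gamma$ has a subgroup $H$ of index at most
$(2L/\gamma)^{2l}$ such that $|H\sm A|\leq\gamma|H|$.
\end{cclaim}

\noindent{\bf Proof:} Call a sequence of pairs $(a_i,b_i)$ in
$\Gamma\times\Gamma$ a {\em list for $A$} if $a_ib_i\in A$ for all $i$
and $a_ib_j\notin A$ for all $i<j$. This says that the sets $a_i^{-1}A$
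form a staircase with new points $b_i$. So $\hgt_\Gamma(A)$ is the
greatest length of a list for $A$.

We use induction on $l$. If $|\Gamma\sm A|\leq\gamma|\Gamma|$, take
$H=\Gamma$. Otherwise apply Claim \ref{close} with
$\delta=\gamma|\Gamma|/L$. The resulting set $\Ab$ is a proper
non-empty subset of $\Gamma$, so $d=\hgt_\Gamma(\Ab)\geq2$. Let
$\Gamma_1=\{t:t\Ab=\Ab\}$. Claim \ref{pack}, applied to the translates
of $\Ab$ with $u=|\Gamma|$ and $\tau=\gamma/L$, gives
\begin{equation}
\label{index} (\Gamma:\Gamma_1)\leq(2L/\gamma)^d\leq(2L/\gamma)^{2(d-1)}~.
\end{equation}
Put $l_1=\hgt_{\Gamma_1}(A\cap\Gamma_1)$. We show that
\begin{equation}
\label{drop} l_1+d-1\leq l~.
\end{equation}
Let $(u_i,v_i)_{i=1}^{l_1}$ be a list for $A\cap\Gamma_1$ in
$\Gamma_1$, and let $(a_j,b_j)_{j=1}^d$ be a list for $\Ab$. Choose
$t_j$ with $a_jb_j\in t_jA\subset\Ab$. Consider the pairs
\[
(u_ia_1,\,a_1^{-1}v_i)\quad(1\leq i\leq l_1)~,\qquad\mbox{followed by}
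\qquad(t_j^{-1}a_j,\,b_j)\quad(2\leq j\leq d)~.
\]
The product of the two entries of each pair lies in $A$. There are
three kinds of product of an earlier first entry with a later second
entry.
\begin{itemize}
\item[(1)] For $i<i'$, the product $u_iv_{i'}$ lies in $\Gamma_1\sm A$.
\item[(2)] For $j\geq2$, the product $u_ia_1b_j$ lies outside
$\Ab\supset A$, since $a_1b_j\notin\Ab$ and $u_i\Ab=\Ab$.
\item[(3)] For $j<j'$, the product $t_j^{-1}a_jb_{j'}$ lies outside
$A$, since $a_jb_{j'}\notin\Ab$.
\end{itemize}
So the pairs form a list for $A$, which proves (\ref{drop}). In
particular $l_1<l$. Apply the induction hypothesis to $A\cap\Gamma_1$
in $\Gamma_1$. By (\ref{index}) and (\ref{drop}), the subgroup it
provides has index at most $(2L/\gamma)^{2l}$ in $\Gamma$. \enp

\noindent{\bf Proof of Proposition \ref{group}:} Counting pairs
$(g,x)\in D\times P$ with $g\in N_x$ and using (a), we get
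$(1-\eta)|D|\leq k$, so $|D|\leq2k$. By (b), Claim \ref{close} applies
to $D\subset G$ with $\delta=k/L^2$. It gives a set $\Db$ with
$|\Db\sm D|\leq k/L$, and so $|\Db|\leq3k$. Let
\[
\Gamma=\{t\in G:t\Db=\Db\}~.
\]

We first cover most of $P$ by few cosets of $\Gamma$. By (a), the mean
of $|D\sm N_x|$ over $x\in P$ is at most $2\eta k\leq2k/L^2$. Hence
\[
P_1=\{x\in P:|D\sm N_x|\leq k/L\}
\]
has at least $\frac34|P|$ elements. For $x\in P_1$,
\[
|x^{-1}\Db\sm S^{-1}|=|\Db\sm N_x|\leq2k/L~.
\]
So any $L$ members of ${\cal A}=\{x^{-1}\Db:x\in P_1\}$ have a union of
size at most $3k$. They cannot form a staircase. Indeed, we could then
choose inside each member a translate of $D$ through one of its new
points, contradicting (b). Thus ${\cal A}$ has height less than $L$, and
Claim \ref{pack} with $u=3k$ and $\tau=1/(3L^2)$ gives
$|{\cal A}|\leq(6L^2)^L$. Now $x^{-1}\Db=y^{-1}\Db$ exactly when
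$\Gamma x=\Gamma y$. So $P_1$ is covered by at most $(6L^2)^L$ right
cosets of $\Gamma$.

Next put $A=D\cap\Gamma$, which contains $1$. For $t\in\Gamma$ we have
$tA=tD\cap\Gamma$ and $tD\subset\Db$. A staircase of sets $tA$
therefore gives a staircase of sets $tD$ inside $\Db$, and (b) shows
that $\hgt_\Gamma(A)<L$. Claim \ref{reg} with $\gamma=\eps/4$ provides
a subgroup $H$ of $\Gamma$ with
\[
(\Gamma:H)\leq(8L/\eps)^{2L}~,\qquad|H\sm D|\leq\tfrac{\eps}{4}|H|~.
\]

Since $h\in N_x$ exactly when $h^{-1}x\in S$, we have
$|Hx\sm S|=|H\sm N_x|$. By (a), the mean of this quantity over $x\in P$
is at most $(\frac\eps4+\eta)|H|\leq\frac\eps2|H|$. So at least half of
the points $x\in P$ satisfy $|Hx\sm S|\leq\eps|H|$, and at least
$\frac14|P|$ of these lie in $P_1$. One right coset of $H$ therefore
contains at least
\[
\tfrac14(6L^2)^{-L}(8L/\eps)^{-2L}|P|\geq\eta^{3L}|P|
\]
such points. This coset has both required properties. \enp

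\section{Concluding Remarks}
\label{s:rem}
The quality of the bounds can be tested on $G={\rm SL}_d(q)$ with
$d\geq5$, taking $\F=\F_q$ and $f(x)=x_{11}$. The translates of $f$
span the linear forms in the first column of $x$, so $\mu(f)=d$ and we
may take $K=d$. The least index of a proper subgroup of $G$ is
$(q^d-1)/(q-1)$ \cite[Table 5.2.A]{KL}. Since
$k=n(q^d-q^{d-1})/(q^d-1)$, we get
\[
d_2=n~,\qquad k/d_1=q^{d-1}~,\qquad\theta\leq2q~.
\]
The left-hand side of (\ref{main}) is at most $dn$, and the right-hand
side is at least a constant times $dn\log q/\log(qd)$. So (\ref{main})
is tight up to a constant factor whenever $q\geq d$. For $q=2$ we have
$k\leq\frac23d_2$ and $k\mu(f)=O(n\log(k/d_1))$.

In Theorem \ref{inverse} take $\eps=1/(4q)$. Then $|G\sm S|>\eps n$, so
every $H_i$ is proper and $M$ must be at least $q^{d-1}$. For $q\geq d$
this is $(K/\eps)^{\Omega(K)}$. For $q=2$ it shows that $M$ must be
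exponential in $K$ even when $\eps$ is fixed.

The inequality (\ref{hull}), with subgroup orders in place of divisors,
does not hold for all groups even over ${\mathbb C}$. Let $G$ be the
rotation subgroup of the Weyl group of $E_8$. It is a perfect double
cover of ${\rm O}_8^+(2)$, and the least index of a proper subgroup is
$120$ \cite{Atlas}. Fix a root $\alpha$ and let
$f(x)=\langle x\alpha,\alpha\rangle$. The group is transitive on the
$240$ roots, and $126$ of them are orthogonal to $\alpha$, so
$k=19n/40$. With $d_1=n/120$ and $d_2=n$, the right-hand side of
(\ref{hull}) is $64$, whereas $\mu(f)=8$.

Theorem \ref{inverse} also applies to the permutation modules of
\cite{GGI}. Let $\varphi\neq0$ be a function on a transitive $G$-set
$X$, with support of size $t$, that generates a module of dimension at
most $K|X|/t$. Fix $x_0\in X$ and apply the theorem to
$f(g)=\varphi(gx_0)$. It follows that all but $\eps t$ points of
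$\spp(\varphi)$ are covered by at most $M$ orbits of subgroups of index
at most $M|X|/t$. Each orbit lies in $\spp(\varphi)$ up to a fraction
$\eps$.

Two questions remain open. For fixed $\eps$, we do not know whether
$K^{O(K)}$ in Theorem \ref{inverse} can be lowered to $e^{O(K)}$. This
would remove the denominator from (\ref{main}) when $\theta$ is
bounded. We also do not know whether in characteristic zero, for
$k\leq\frac23d_2$, the gain is always at least a fixed power of
$k/d_1$.

\end{document}
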